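\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Diffusions with Degenerate Random Jumps]
{Exact Asymptotics of the Principal Eigenvalue for Diffusions with Random Jumps: Degenerate Rates, Lipschitz Domains and General Jump Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $D\subset\R^d$ be a bounded domain and let $\delta$ be the distance to its boundary. A diffusion in $D$ is killed at $\partial D$ and is redistributed at rate $\gamma V$ according to a probability measure $\mu$. Let $\lambda_0(\gamma,\mu)$ be the corresponding principal eigenvalue. Suppose that $D$ is Lipschitz, that $V=a\delta^\alpha$, and that $\mu$ has density $b\delta^\beta$ near $\partial D$, where $a>0$ and $b$ are continuous. For all $\alpha\ge0$ and $\beta>-1$ we find the asymptotic behavior of $\lambda_0(\gamma,\mu)$ as $\gamma\to\infty$, including the constant. The order is
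$$
\gamma^{1-\frac{\beta+1}{\alpha+2}},\qquad \gamma^{\frac2{\alpha+2}}/\log\gamma\qquad\text{or}\qquad\gamma^{\frac2{\alpha+2}},
$$
according to whether $\alpha$ is less than, equal to or greater than $\beta+1$. In the last case the constant undergoes a further phase transition. For smooth $D$ and $a$ we obtain exact asymptotics for every $\mu$ whose support meets the boundary. We also prove a two-sided estimate on $\lambda_0(\gamma,\mu)$ which requires no regularity of $D$ or $\mu$ and no positivity of $V$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $D\subset\R^d$, $d\ge1$, be a bounded domain, let $\delta(x)=\text{dist}(x,\partial D)$, and let $\mu$ be a probability measure on $D$. Let
$$
\cL=\frac12\nabla\cdot A\nabla+F\cdot\nabla,
$$
where $A$ is a symmetric, uniformly positive definite matrix with entries in $C^1_b(\R^d)$, and $F$ is bounded and continuous. The main example is Brownian motion, $\cL=\frac12\Delta$. Let $V\ge0$ be bounded and continuous on $D$, and let $\gamma>0$. We study the process $X(t)$ which moves as the $\cL$-diffusion, jumps at rate $\gamma V(X(t))$ to an independent point with law $\mu$, and is killed at the time $\tau_D$ when it reaches $\partial D$. Its generator is $-L_{\gamma,\mu}$, where
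$$
L_{\gamma,\mu}f=-\cL f+\gamma V\Big(f-\int_Df\,d\mu\Big),
$$
with the Dirichlet boundary condition. Write $P^{\gamma,\mu}_x$ and $E_x^{\gamma,\mu}$ for its probabilities and expectations, and set
\begin{equation}\label{def}
\lambda_0=\lambda_0(\gamma,\mu)=-\lim_{t\to\infty}\frac1t\log\sup_{x\in D}P_x^{\gamma,\mu}(\tau_D>t).
\end{equation}
The limit exists by submultiplicativity. In the setting of \cite{P09,AP11,P12} it is the principal eigenvalue of $L_{\gamma,\mu}$, and in general we take \eqref{def} as the definition of that eigenvalue. We are interested in the regime $\gamma\to\infty$. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants. Let $\sigma$ be surface measure on $\partial D$ (counting measure if $d=1$), let $n$ be the inward unit normal, and let $\omega=n\cdot An$. For Brownian motion, $\omega=1$.

Pinsky \cite{P09} treated Brownian motion with constant $V$. Arcusin and Pinsky \cite{AP11} treated variable $V$, strictly positive on $\bar D$. They assumed that $\mu$ has a density near $\partial D$ whose derivatives of order less than $k$ vanish on $\partial D$. In terms of the normal derivative, their theorem reads
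\begin{equation}\label{AP}
\lim_{\gamma\to\infty}\gamma^{\frac{k-1}2}\lambda_0(\gamma,\mu)=\frac{\int_{\partial D}\big(\frac{\omega}{2V}\big)^{\frac{k+1}2}\partial_n^k\mu\,d\sigma}{\int_D\frac1Vd\mu},
\end{equation}
with $\omega=1$. The extension to general $\cL$ is in \cite{P12}. The proofs use repeated integration by parts. They need $k$ to be an integer, $\partial D$ to be smoother than $C^2$, and a number of derivatives of $V$ and $\mu$ which grows with $k$.

Both \cite{AP11} and \cite{P12} ask what happens when $V$ vanishes on $\partial D$. Ben-Ari \cite{BA12} found the order of growth for Brownian motion on an interval with uniform $\mu$. If $V$ is comparable to a power of $\delta$ at each endpoint, and $\alpha$ is the larger of the two exponents, then
\begin{equation}\label{BA}
\lambda_0\asymp\gamma^{\frac{(\alpha\wedge1)+1}{\alpha+2}}\ \text{ if }\alpha\ne1,\qquad \lambda_0\asymp\frac{\gamma^{2/3}}{\log\gamma}\ \text{ if }\alpha=1.
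\end{equation}
To our knowledge, the order was not known in higher dimensions or for other $\mu$, and the existence of a limiting constant was not known in any degenerate case.

In this paper we obtain exact asymptotics in every dimension, for every finite order of vanishing of $V$. Our main assumption is
\begin{equation}\label{V}
V=a\delta^\alpha,\ \text{ where }\alpha\ge0,\ a\in C(\bar D)\text{ and }a>0\text{ on }\bar D.
\end{equation}
Define the number $\nu$, and the functions $q$ and $h$ on $\partial D$, by
$$
\nu=\frac1{\alpha+2},\qquad q=\Big(\frac a\omega\Big)^\nu,\qquad h=\omega q^2 .
$$

The constants come from the operator $H_\alpha=-\frac12\frac{d^2}{dt^2}+t^\alpha$ on $(0,\infty)$. Let $U$ be the bounded solution of $H_\alpha U=0$, $U(0)=1$. In terms of the modified Bessel function $K_\nu$,
$$
U(t)=\cK\big(2\sqrt2\,\nu\,t^{\frac1{2\nu}}\big),\qquad\text{where }\ \cK(z)=\frac2{\Gamma(\nu)}\Big(\frac z2\Big)^\nu K_\nu(z).
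$$
For $\alpha=0$ one has $\cK(z)=e^{-z}$. For $\kappa>0$, the classical formula $\int_0^\infty K_\nu(z)z^{s-1}dz=2^{s-2}\Gamma(\frac{s-\nu}2)\Gamma(\frac{s+\nu}2)$ gives
\begin{equation}\label{I}
I\equiv\int_0^\infty U(t)t^{\kappa-1}dt=\frac{\nu\,\Gamma(\kappa\nu)\,\Gamma(\kappa\nu+\nu)}{(2\nu^2)^{\kappa\nu}\,\Gamma(\nu)}.
\end{equation}
For $\alpha>0$, let $e_\alpha$ be the smallest Dirichlet eigenvalue of $H_\alpha$, and put
$$
\Lambda_c=e_\alpha\essinf_{\partial D}h.
$$
For $0\le\Lambda<e_\alpha$, let $Y(\Lambda,\cdot)$ be the bounded solution of
$$
(H_\alpha-\Lambda)Y=1-U,\qquad Y(\Lambda,0)=0.
$$

\begin{theorem}\label{th1}
Let $D\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain and assume \eqref{V}. Assume that near $\partial D$ one has $\mu(dx)=b(x)\delta(x)^\beta dx$, where $\beta>-1$, $b\in C(\bar D)$, and $b\not\equiv0$ on $\partial D$. Let $\kappa=\beta+1$.

\noindent i. If $\alpha<\kappa$, then
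\begin{equation}\label{sub}
\lim_{\gamma\to\infty}\gamma^{\kappa\nu-1}\lambda_0(\gamma,\mu)=\frac{I\int_{\partial D}bq^{-\kappa}d\sigma}{\int_D\frac1Vd\mu}.
\end{equation}

\noindent ii. If $\alpha=\kappa$, then
\begin{equation}\label{crit}
\lim_{\gamma\to\infty}\gamma^{-2\nu}(\log\gamma)\,\lambda_0(\gamma,\mu)=\frac{I\int_{\partial D}bq^{-\kappa}d\sigma}{\nu\int_{\partial D}\frac ba\,d\sigma}.
\end{equation}

\noindent iii. If $\alpha>\kappa$, define
$$
g(\Lambda)=\Lambda\int_0^\infty Y(\Lambda,t)t^\beta dt-I,\qquad G(\Lambda)=\int_{\partial D}bq^{-\kappa}g\Big(\frac\Lambda h\Big)d\sigma .
$$
The function $G$ is continuous and strictly increasing on $[0,\Lambda_c)$, and $G(0)<0$. Let $\Lambda_*$ be its zero if it has one, and let $\Lambda_*=\Lambda_c$ otherwise. If $\partial D$ is $C^1$, then
\begin{equation}\label{super}
\lim_{\gamma\to\infty}\gamma^{-2\nu}\lambda_0(\gamma,\mu)=\Lambda_*.
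\end{equation}
For a general Lipschitz domain,
\begin{equation}\label{superLip}
\lambda_0(\gamma,\mu)\sim\min\big(\Lambda_*\gamma^{2\nu},\lambda_1(\gamma)\big)\asymp\gamma^{2\nu},
\end{equation}
where $\lambda_1(\gamma)$ is the principal Dirichlet eigenvalue of the local operator $-\cL+\gamma V$.
\end{theorem}

\begin{remark}
For $\alpha=0$ one has $I=2^{-\kappa/2}\Gamma(\kappa)$. Taking $\beta=k$ and $b=\partial_n^k\mu/k!$ on $\partial D$ turns \eqref{sub} into \eqref{AP}. (The proof of part i does not use $b\not\equiv0$.) Thus \eqref{AP} requires no derivatives of $V$, and it extends to Lipschitz domains and to all real orders $\beta>-1$.
\end{remark}

\begin{remark}
The case $\beta=0$ answers the questions in \cite[Section 4]{AP11} and \cite{P12} for every order of vanishing $\alpha$ and every dimension. The growth is faster than $\gamma^{1/2}$ for $0<\alpha<2$, of order $\gamma^{1/2}$ for $\alpha=2$, and slower for $\alpha>2$. The test case in \cite{AP11} is Brownian motion on $(0,1)$, with $V(x)=6x(1-x)$ and $\mu$ uniform. There \eqref{crit} gives
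$$
\lambda_0(\gamma,\mu)\sim3\cdot6^{\frac13}\,\Gamma\Big(\frac23\Big)\frac{\gamma^{2/3}}{\log\gamma}.
$$
\end{remark}

For smooth data we can drop all regularity assumptions on $\mu$. Let $\rho$ be the Agmon distance to the boundary:
$$
\rho(x)=\inf\int_0^1\sqrt{V(\phi)\,\phi'\cdot A^{-1}(\phi)\phi'}\,dt,
$$
the infimum being over paths $\phi$ in $D$ from $x$ to $\partial D$. Extend $q$ and $h$ to $D$ by evaluating them at a measurably chosen nearest boundary point.

\begin{theorem}\label{th2}
Assume \eqref{V}. Assume that $\partial D$ is $C^\infty$, and that near $\partial D$ the functions $a$ and $A$ are $C^\infty$ up to the boundary. Let $\mu$ be any probability measure on $D$ such that $\mu(\delta<\epsilon)>0$ for all $\epsilon>0$. Put
$$
p^*(\gamma)=\int_D\cK\big(\sqrt{2\gamma}\,\rho\big)d\mu .
$$

\noindent i. If $\int_D\frac1Vd\mu<\infty$, and in particular if $V>0$ on $\bar D$, then
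\begin{equation}\label{anymu}
\lambda_0(\gamma,\mu)\sim\frac{\gamma\,p^*(\gamma)}{\int_D\frac1Vd\mu}.
\end{equation}

\noindent ii. If $\alpha>0$, then, whether or not $\int_D\frac1Vd\mu$ is finite, $\lambda_0(\gamma,\mu)\sim\lambda^*(\gamma)$, where $\lambda^*(\gamma)$ is the supremum of those $\lambda\in[0,\Lambda_c\gamma^{2\nu})$ for which
\begin{equation}\label{model}
\lambda\int_D\frac{(\gamma^\nu q\delta)^\alpha}{\gamma V}\,Y\Big(\frac\lambda{\gamma^{2\nu}h},\gamma^\nu q\delta\Big)d\mu\le p^*(\gamma).
\end{equation}
\end{theorem}

\begin{remark}
Here $\mu$ may be singular, or may vanish to infinite order at $\partial D$. For example, take Brownian motion, $V=1$, and a density equal to $e^{-1/\delta}$ near $\partial D$. Then \eqref{anymu} and Laplace's method give $\lambda_0\sim\sqrt\pi\,\sigma(\partial D)\,\gamma(2\gamma)^{-3/8}\exp(-2(2\gamma)^{1/4})$.
\end{remark}

Behind both theorems is an estimate which holds for each fixed $\gamma$. Let $Z$ be the $\cL$-diffusion without jumps, with probabilities $P_x$ and expectations $E_x$, and let $\tau$ be its exit time from $D$. With $\mathcal E$ an independent exponential variable of mean one, let
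$$
J=\inf\Big\{t:\gamma\int_0^{t\wedge\tau}V(Z(s))ds>\mathcal E\Big\},\qquad T=J\wedge\tau .
$$
Thus $T$ is the length of one round of $X$; the round ends with a jump if $J<\tau$ and with an exit otherwise. The eigenvalue $\lambda_1=\lambda_1(\gamma)$ is given by \eqref{def} with $P_x(T>t)$ in place of $P_x^{\gamma,\mu}(\tau_D>t)$. Put
$$
p=P_\mu(\tau<J),\qquad m=E_\mu T,\qquad \theta=\frac mp,\qquad M=\sup_{x\in D}E_xT.
$$

\begin{theorem}\label{th3}
For every bounded domain $D$ and all $V\ge0$, $\mu$ and $\gamma$,
\begin{equation}\label{univ}
\big|\lambda_0^{-\frac12}-\theta^{\frac12}\big|\le M^{\frac12}.
\end{equation}
If $F=0$, then $\lambda_0\asymp\min(\frac1\theta,\lambda_1)$, with constants depending only on $d$ and the ellipticity bounds of $A$.
\end{theorem}

This gives the order of $\lambda_0$ for an arbitrary monotone profile $V$, in a class of domains which allows fractal boundaries.

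\begin{proposition}\label{order}
Assume that for some $c>0$,
\begin{equation}\label{ext}
|B(\xi,r)\setminus D|\ge cr^d,\quad\text{for all }\xi\in\partial D\text{ and }0<r\le1.
\end{equation}
Assume that $V\asymp f(\delta)$, where $f:(0,\infty)\to(0,\infty)$ is continuous and nondecreasing, and that $\mu(\delta<r)\asymp r^\kappa$ for $0<r\le1$, where $\kappa>0$. Define $\ell=\ell(\gamma)$ by $\gamma\ell^2f(\ell)=1$. Then for large $\gamma$,
$$
\lambda_0(\gamma,\mu)\asymp\gamma\ell^\kappa\Big(\int_0^1\frac{r^{\kappa-1}}{f(r\vee\ell)}dr\Big)^{-1}.
$$
\end{proposition}

The choice $f(r)=r^\alpha$, $\kappa=1$ gives \eqref{BA} in every dimension. The choice $f(r)=e^{-1/r}$ gives $\lambda_0\asymp(\log\gamma)^2$.

Finally, all the alternatives in Theorem \ref{th1}-iii occur. When $\Lambda_*=\Lambda_c$, the constant in \eqref{super} does not involve $\mu$; it is determined by the boundary points where $h$ is smallest. For smooth data with $b>0$, this first becomes possible in dimension four.

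\begin{proposition}\label{cond}
Consider the setting of Theorem \ref{th1}-iii.

\noindent i. If $d\le3$, if $\partial D$, $A$ and $a$ are smooth, and if $b>0$ on $\partial D$, then $\Lambda_*<\Lambda_c$.

\noindent ii. Let $d\ge4$ and $\cL=\frac12\Delta$. For every smooth $D$ and every $b$, there is a smooth $a$ for which $\Lambda_*=\Lambda_c$.

\noindent iii. The limit \eqref{super} can fail for Brownian motion in a triangle.
\end{proposition}

Section 2 contains the preliminary results and the proofs of Theorem \ref{th3} and Proposition \ref{order}. Theorems \ref{th1} and \ref{th2} are proved in sections 3 and 4. In section 5 we prove Proposition \ref{cond} and mention what remains open. Throughout, $c$ and $C$ are positive constants, independent of $\gamma$, which may change from line to line.

\section{Preliminary Results and Proofs of Theorem \ref{th3} and Proposition \ref{order}}

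For $\lambda\ge0$, define
$$
u(x)=P_x(\tau<J),\qquad v_\lambda(x)=E_x\int_0^Te^{\lambda t}dt,
$$
\begin{equation}\label{y}
y_\lambda(x)=E_x\Big(\int_0^Te^{\lambda t}dt;\ J<\tau\Big)=E_x\int_0^Te^{\lambda t}\big(1-u(Z(t))\big)dt.
\end{equation}
The last equality is the Markov property. Note that $p=\int_Du\,d\mu>0$, that $m=\int_Dv_0\,d\mu$, and that $y_0\le y_\lambda\le v_\lambda$. Let $\hat\lambda_1$ be the bottom of the $L^2$-spectrum of $-\frac12\nabla\cdot A\nabla+\gamma V$ with the Dirichlet boundary condition.

\begin{lemma}\label{tail}
i. If $F=0$, then $\lambda_1=\hat\lambda_1$ and
$$
P_x(T>t)\le C(1+\lambda_1t)^{\frac d4}e^{-\lambda_1t},
$$
where $C$ depends only on $d$ and the ellipticity bounds.

\noindent ii. In general, for each $\eta\in(0,1)$ there is a $C=C(\eta,\cL)$ such that
$$
\lambda_1\le(1+\eta)\hat\lambda_1+C\quad\text{and}\quad P_x(T>t)\le Ce^{-(1-\eta)\lambda_1t+Ct}.
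$$
\end{lemma}

\begin{proof}
We use the following result of Vogt \cite[Theorem 1.1]{V19}. Let $H$ be self-adjoint on $L^2(D)$, let $E_0$ be the bottom of its spectrum, and suppose that the kernel of $e^{-tH}$ is bounded in absolute value by $C_1t^{-d/2}e^{-c_1|x-y|^2/t}$ for all $t>0$. Then $\|e^{-tH}\|_{\infty\to\infty}\le C(1+E_0t)^{d/4}e^{-E_0t}$, with $C=C(d,c_1,C_1)$.

When $F=0$, the kernel bound holds by Aronson's estimate \cite{A68}, since $V\ge0$. The resulting bound on $P_x(T>t)$ holds at every $x$, because $Z$ has a transition density. By symmetry and interpolation, $\|e^{-tH}\|_{\infty\to\infty}\ge e^{-E_0t}$. This proves part i.

Let $\hat P_x$ correspond to $F=0$. As $F$ is bounded, Girsanov's theorem and H\"older's inequality give, for each $r>1$,
$$
\hat P_x(T>t)\le e^{C_rt}P_x(T>t)^{1/r},\qquad P_x(T>t)\le e^{C_rt}\hat P_x(T>t)^{1/r}.
$$
The first inequality gives $\lambda_1\le r\hat\lambda_1+rC_r$. The second, with part i, gives $P_x(T>t)\le C\exp(-r^{-2}\hat\lambda_1t+C_rt)$. Now take $r$ close to 1.
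\end{proof}

The next lemma is a rearrangement of the eigenvalue equation in \cite[Lemma 1]{AP11}. The proof by moment generating functions follows \cite{BA12}. The advantage of the present form is that $\lambda$ appears on one side only, and monotonically.

\begin{lemma}\label{eq}
One has $\lambda_0\le\lambda_1$. Let $0\le\lambda<\lambda_1$. If $\lambda\int_Dy_\lambda d\mu<p$, then $\lambda_0\ge\lambda$. If $\lambda\int_Dy_\lambda d\mu\ge p$, then $\lambda_0\le\lambda$.
\end{lemma}

\begin{proof}
The lifetime is at least the length of the first round, so $\lambda_0\le\lambda_1$. For $\lambda<\lambda_1$ we have $\sup_xE_xe^{\lambda T}<\infty$. Let
$$
\Psi=E_\mu(e^{\lambda T};J<\tau)=1-p+\lambda\int_Dy_\lambda d\mu .
$$
Decomposing the path of $X$ into rounds, we obtain
$$
E_\mu^{\gamma,\mu}e^{\lambda\tau_D}=E_\mu(e^{\lambda T};\tau<J)\sum_{j\ge0}\Psi^j,\qquad
E_x^{\gamma,\mu}e^{\lambda\tau_D}\le E_xe^{\lambda T}\cdot E_\mu^{\gamma,\mu}e^{\lambda\tau_D}.
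$$
If $\Psi<1$, then $E_x^{\gamma,\mu}e^{\lambda\tau_D}$ is bounded in $x$, so $\lambda_0\ge\lambda$. If $\Psi\ge1$, then $E_\mu^{\gamma,\mu}e^{\lambda\tau_D}=\infty$, so $\lambda_0\le\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Wald's identity gives $E_\mu^{\gamma,\mu}\tau_D=\theta$, a standard formula for restarted processes (see \cite{PR17}). Hence $E_x^{\gamma,\mu}\tau_D\le M+\theta$ for all $x$. By Kac's moment formula, $E_x^{\gamma,\mu}\tau_D^j\le j!(M+\theta)^j$ for all $j$. Therefore
\begin{equation}\label{easy}
\frac1{\lambda_0}\le\theta+M,
\end{equation}
which gives $\lambda_0^{-1/2}\le\theta^{1/2}+M^{1/2}$.

For the other direction, Lemma \ref{eq} shows that $\lambda\int_Dy_0\,d\mu<p$ for $0\le\lambda<\lambda_0$. Thus
\begin{equation}\label{first}
\int_0^\infty P_\mu(T>t,\,J<\tau)dt=\int_Dy_0\,d\mu\le\frac p{\lambda_0}.
\end{equation}
Let $N>1$ and let $t_0=\inf\{t\ge0:P_\mu(T>t)\le Np\}$. For $t<t_0$,
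$$
P_\mu(T>t,\,J<\tau)\ge P_\mu(T>t)-p\ge\Big(1-\frac1N\Big)P_\mu(T>t).
$$
By the Markov property and right continuity,
$$
\int_{t_0}^\infty P_\mu(T>t)dt\le M\,P_\mu(T>t_0)\le MNp .
$$
With \eqref{first}, these give $\theta\le\frac N{N-1}\lambda_0^{-1}+NM$. For $N=1+(M\lambda_0)^{-1/2}$, the right hand side equals $(\lambda_0^{-1/2}+M^{1/2})^2$. This proves \eqref{univ}.

If $F=0$, then $M\le C/\lambda_1\le C/\lambda_0$ by Lemmas \ref{tail} and \ref{eq}. So \eqref{univ} gives $\theta+\lambda_1^{-1}\le C\lambda_0^{-1}$, and \eqref{easy} gives the reverse inequality.
\end{proof}

We turn to local estimates. Let $\zeta$ be the exit time of $Z$ from the ball $B(x,r)$. For $w\ge1$ and small $c$, the function $\phi(z)=\sum_i\cosh(c\sqrt w(z_i-x_i))$ satisfies $\cL\phi\le w\phi$. Optional stopping gives the first of the following bounds, and Chebyshev's inequality then gives the second:
\begin{equation}\label{exit}
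\begin{aligned}
&E_xe^{-w\zeta}\le Ce^{-cr\sqrt w},&&\text{if }w\ge1;\\
&P_x(\zeta\le\epsilon r^2)\le Ce^{-c/\sqrt\epsilon},&&\text{if }\epsilon r^2\le1.
\end{aligned}
\end{equation}

\begin{lemma}\label{ball}
Let $r<\delta(x)$, suppose that $w_-\le\gamma V\le w_+$ on $B(x,r)$, and let $0\le\lambda\le w_--1$. Then
\begin{align}
u(x)&\le Ce^{-cr\sqrt{w_-}},\label{b1}\\
v_\lambda(x)&\le\frac1{w_--\lambda}+Ce^{-cr\sqrt{w_--\lambda}}\,\sup_Dv_\lambda,\label{b2}\\
v_0(x)&\ge\frac{1-E_xe^{-w_+\zeta}}{w_+},\qquad y_0(x)\ge\Big(1-\sup_{B(x,r)}u\Big)\frac{1-E_xe^{-w_+\zeta}}{w_+}.\label{b3}
\end{align}
\end{lemma}

\begin{proof}
Given the path $Z$, and for $t\le\zeta$, the probability that $T>t$ lies between $e^{-w_+t}$ and $e^{-w_-t}$. The upper bounds follow from the strong Markov property at $\zeta$ and \eqref{exit}. For the lower bounds, stop the integral defining $v_0$, and the last integral in \eqref{y}, at $\zeta$.
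\end{proof}

For Brownian motion on an interval and $f(r)=r^\alpha$, the scale $\ell$ and estimates of the following type appear in \cite{BA12}.

\begin{lemma}\label{rough}
Let $D$, $V$ and $\ell$ be as in Proposition \ref{order}. For large $\gamma$,
$$
M\le C\ell^2,\qquad\lambda_1\asymp\ell^{-2},\qquad u\le Ce^{-c\delta/\ell},\qquad u\ge c\ \text{ on }\{\delta\le c\ell\}.
$$
\end{lemma}

\begin{proof}
Note that $\ell\to0$, that $\gamma V\ge c\ell^{-2}$ on $\{\delta\ge\ell\}$, and that $\gamma V\le C\ell^{-2}$ on $\{\delta\le\ell\}$. By Aronson's lower bound \cite{A68}, the density of $Z(r^2)$ under $P_x$ is at least $cr^{-d}$ on $B(x,3r)$, for $r\le1$. So \eqref{ext} gives a $c_0>0$ such that
\begin{equation}\label{leave}
P_x(\tau\le r^2)\ge c_0,\quad\text{if }\delta(x)\le2r\le2 .
\end{equation}
Hence $P_x(T\le\ell^2)\ge c$ if $\delta(x)\le2\ell$. The same is true if $\delta(x)>2\ell$. Indeed, by \eqref{exit}, with probability at least $\frac12$ the path stays in $B(x,\ell)$ for a time $c\ell^2$, and in that ball $\gamma V\ge c\ell^{-2}$. Iterating, we obtain $P_x(T>t)\le Ce^{-ct/\ell^2}$. Thus $M\le C\ell^2$ and $\lambda_1\ge c\ell^{-2}$.

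A test function supported in $B(x,\ell/2)$, where $\delta(x)=\ell/2$, gives $\hat\lambda_1\le C\ell^{-2}$. By Lemma \ref{tail}, $\lambda_1\le C\ell^{-2}$.

The upper bound on $u$ is trivial for $\delta\le2\ell$, and otherwise follows from \eqref{b1} with $r=\delta/2$. Now let $\delta(x)\le\epsilon\ell$, with $\epsilon$ a small constant. By \eqref{leave} and \eqref{exit}, with probability at least $c_0/2$ the path exits $D$ by time $\epsilon^2\ell^2$ without leaving $B(x,\ell/2)$. On this event $\gamma\int_0^\tau V(Z(s))ds\le C$. Hence $u(x)\ge c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{order}]
By Lemmas \ref{eq} and \ref{rough}, $M\le C\ell^2\le C/\lambda_0$. So \eqref{univ} gives $1/\lambda_0\asymp\theta+\ell^2$. Since $\int_De^{-c\delta/\ell}d\mu\le C\ell^\kappa$, Lemma \ref{rough} also gives $p\asymp\ell^\kappa$. Let $\Phi(r)=1/f(r\vee\ell)$ and $Q=\int_0^1\Phi(r)r^{\kappa-1}dr$. It remains to show that
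\begin{equation}\label{mQ}
m+\ell^{\kappa+2}\asymp Q/\gamma .
\end{equation}
Integrating over $(0,\ell)$ shows that $Q/\gamma\ge c\ell^{\kappa+2}$. As $\Phi$ is nonincreasing, integrating over its level sets gives
$$
\int_D\Phi(\delta/2)d\mu\asymp\int_D\Phi(2\delta)d\mu\asymp Q .
$$
Lemma \ref{ball} with $r=\delta/2$, together with $M\le C\ell^2$ and \eqref{exit}, gives
$$
v_0\le\frac C\gamma\Phi(\delta/2)+C\ell^2e^{-c\delta/\ell}\ \text{ on }D,\qquad v_0\ge\frac c\gamma\Phi(2\delta)\ \text{ on }\{\delta\ge\ell\}.
$$
On $\{\delta<\ell\}$ one has $\Phi(2\delta)/\gamma\le\ell^2$. Integrating against $\mu$ gives \eqref{mQ}.
\end{proof}

\section{Proof of Theorem \ref{th1}}

In this section $D$ is Lipschitz and \eqref{V} holds. The assumption on the density of $\mu$ is not used until Lemma \ref{integrate}. Lemma \ref{rough} applies with $f(r)=r^\alpha$ and
$$
\ell=\gamma^{-\nu}.
$$
Fix $\eta\in(0,1)$. Call $\lambda$ \emph{admissible} if $\lambda=0$, or if $\alpha>0$ and $0\le\lambda\le(1-\eta)\lambda_1$. Constants may depend on $\eta$. Since $\lambda_1\asymp\ell^{-2}\to\infty$, Lemma \ref{tail}-ii, applied with $\eta/2$, shows that for large $\gamma$ and admissible $\lambda$,
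\begin{equation}\label{UI}
e^{\lambda t}P_x(T>t)\le Ce^{-ct/\ell^2},\qquad\text{and hence}\qquad\sup_Dv_\lambda\le C\ell^2 .
\end{equation}

We first look outside the boundary layer of width $\ell$.

\begin{lemma}\label{far}
For large $\gamma$ and admissible $\lambda$,
\begin{equation}\label{dom}
y_\lambda\le v_\lambda\le C\ell^2(1+\delta/\ell)^{-\alpha}.
\end{equation}
Moreover, $\gamma Vy_\lambda\to1$ and $\gamma Vv_\lambda\to1$ as $\delta/\ell\to\infty$, uniformly over $x$, large $\gamma$ and admissible $\lambda$.
\end{lemma}

\begin{proof}
Let $t=\delta(x)/\ell$, so that $\gamma V(x)\asymp\ell^{-2}t^\alpha$, and let $\epsilon\in(0,\frac14)$. By the uniform continuity of $a$, there is an $\epsilon'\in(0,\frac12)$, independent of $x$, such that Lemma \ref{ball} applies with $r=\epsilon'\delta(x)$ and $w_\pm=(1\pm\epsilon)\gamma V(x)$. For large $t$ we have $\lambda\le\epsilon\gamma V(x)$, because either $\lambda=0$, or $\alpha>0$ and $\lambda\le C\ell^{-2}$. Using \eqref{exit}, \eqref{UI} and the bound on $u$ in Lemma \ref{rough}, we obtain for large $t$
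$$
\frac{(1-Ce^{-c\epsilon't})^2}{1+\epsilon}\le\gamma V(x)y_0(x)\le\gamma V(x)v_\lambda(x)\le\frac1{1-2\epsilon}+Ct^\alpha e^{-c\epsilon't}.
$$
This proves the limits, and \eqref{dom} for large $t$. For bounded $t$, \eqref{dom} follows from \eqref{UI}.
\end{proof}

\begin{lemma}\label{finite}
Let $\mu$ be any probability measure on $D$ with $\int_D\frac1Vd\mu<\infty$. Then $\lambda_0\sim\gamma p/\int_D\frac1Vd\mu$.
\end{lemma}

\begin{proof}
By Lemma \ref{far}, $\gamma v_0\le C/V$ and $\gamma v_0\to1/V$ pointwise. So $\gamma m\to\int_D\frac1Vd\mu$. By Lemma \ref{rough},
$$
\ell^{-\alpha}u\le\frac CV\Big(\frac\delta\ell\Big)^\alpha e^{-c\delta/\ell},
$$
so $p=o(\ell^\alpha)$ by dominated convergence. Hence $M/\theta\le C\ell^2\gamma p=C\ell^{-\alpha}p\to0$, and \eqref{univ} gives $\lambda_0\sim1/\theta=p/m$.
\end{proof}

By the \emph{model} we mean one round of standard Brownian motion on $(0,\infty)$ with jump rate $t^\alpha$. Denote its probabilities by $\bar P_t$, where $t\ge0$ is the starting point. By the Feynman-Kac formula, the functions $u$ and $y_\Lambda$ of the model are $U$ and $Y(\Lambda,\cdot)$. In particular, $Y$ is increasing in $\Lambda$.

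\begin{lemma}\label{oned}
Let $\alpha>0$, and let $\varphi>0$ be the Dirichlet ground state of $H_\alpha$. Then $\sup_t\bar P_t(T\ge s)\le Ce^{-e_\alpha s}$. The function $Y$ is continuous on $[0,e_\alpha)\times[0,\infty)$, and
\begin{equation}\label{Ybounds}
\frac{c\,\varphi(t)}{e_\alpha-\Lambda}\le Y(\Lambda,t)\le\frac{C(1+t)^{-\alpha}}{e_\alpha-\Lambda}.
\end{equation}
Also, $t^\alpha Y(\Lambda,t)\to1$ as $t\to\infty$, locally uniformly in $\Lambda\in[0,e_\alpha)$.
\end{lemma}

\begin{proof}
The function $\bar P_t(T>1)\le e^{-(t/2)^\alpha}+2e^{-t^2/8}$ belongs to $L^2(0,\infty)$. Since $\|e^{-sH_\alpha}\|_{2\to2}=e^{-e_\alpha s}$ and $e^{-H_\alpha}$ maps $L^2$ boundedly to $L^\infty$, the tail bound follows. It implies that $\Lambda\mapsto Y(\Lambda,\cdot)$ is continuous in the supremum norm, which gives joint continuity. It also implies that $\sup v_\Lambda\le C/(e_\alpha-\Lambda)$ in the model. Lemma \ref{ball} does not use the boundedness of $D$ or $V$, so the proof of Lemma \ref{far}, with $\gamma=\ell=1$, gives the upper bound in \eqref{Ybounds} and the limit. Finally, $1-U\ge c\min(t,1)\ge c\varphi$, and $Y(\Lambda,\cdot)=\int_0^\infty e^{\Lambda s}e^{-sH_\alpha}(1-U)ds$. This gives the lower bound.
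\end{proof}

We now look inside the boundary layer. Call $\xi\in\partial D$ \emph{flat} if $\partial D$ has a tangent plane at $\xi$. By Rademacher's theorem, $\sigma$-almost every point is flat.

\begin{lemma}\label{blow}
Let $\gamma_j\to\infty$, $\ell_j=\gamma_j^{-\nu}$ and $\xi_j\in\partial D$. Assume either that $\xi_j=\xi$ is a fixed flat point, or that $\partial D$ is $C^1$ and $\xi_j\to\xi$. Let $x_j=\xi_j+\ell_jz_j\in D$, where $z_j\to z$. Evaluate $n,q,h$ at $\xi$, and put $t=z\cdot n$. Then the law of $(T/\ell_j^2,1_{J<\tau})$ under $P_{x_j}$ converges to the law of $(T/h,1_{J<\tau})$ under $\bar P_{qt}$. In particular,
\begin{equation}\label{ulim}
u(x_j)\to U(qt).
\end{equation}
If $\alpha>0$, and the numbers $\lambda^{(j)}$ are admissible with $\ell_j^2\lambda^{(j)}\to\Lambda<e_\alpha h$, then
\begin{equation}\label{ylim}
\ell_j^{-2}y_{\lambda^{(j)}}(x_j)\to\frac1hY\Big(\frac\Lambda h,qt\Big).
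\end{equation}
\end{lemma}

\begin{proof}
Let $D_j=(D-\xi_j)/\ell_j$, and let $\delta_j$ be the signed distance to $\partial D_j$, positive in $D_j$. Under either assumption, $\delta_j(x)\to x\cdot n$ locally uniformly on $\R^d$.

The process $Z_j(s)=(Z(\ell_j^2s)-\xi_j)/\ell_j$ has diffusion matrix $A(\xi_j+\ell_j\,\cdot)$ and drift $O(\ell_j)$. It therefore converges in law to $Z_\infty=z+A(\xi)^{1/2}W$, where $W$ is a Brownian motion. By Skorokhod's theorem we may assume that the convergence is almost sure and locally uniform. We use the same variable $\mathcal E$ for all $j$.

The process $R=Z_\infty\cdot n$ is a Brownian motion with variance parameter $\omega(\xi)$, started at $t\ge0$. Let $\tau_\infty$ be its hitting time of 0. Almost surely, $\tau_\infty<\infty$, $R$ is positive before $\tau_\infty$, and $R$ takes negative values immediately after $\tau_\infty$. So the exit time $\tau_j$ of $Z_j$ from $D_j$ converges to $\tau_\infty$. Since $\gamma_j\ell_j^{2+\alpha}=1$, the jump clock at the rescaled time $s$ is
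$$
\int_0^{s\wedge\tau_j}a(\xi_j+\ell_jZ_j)\,\delta_j(Z_j)^\alpha\,ds' .
$$
It converges uniformly to $a(\xi)\int_0^{s\wedge\tau_\infty}R^\alpha ds'$. This limit is strictly increasing on $[0,\tau_\infty]$, and its final value is almost surely different from $\mathcal E$. Hence $T/\ell_j^2$ and $1_{J<\tau}$ converge almost surely to the corresponding quantities for $R$ with jump rate $a(\xi)R^\alpha$.

Since $h=\omega q^2$ and $a=hq^\alpha$ at $\xi$, the process $qR(\cdot/h)$, with its jump clock, is the model started at $qt$. This proves the first claim. The uniform integrability needed for \eqref{ylim} follows from \eqref{UI}.
\end{proof}

\begin{lemma}\label{lam1}
Let $\alpha>0$. Then $\limsup_{\gamma\to\infty}\ell^2\lambda_1\le\Lambda_c$. If $\partial D$ is $C^1$, then $\ell^2\lambda_1\to\Lambda_c$.
\end{lemma}

\begin{proof}
Let $\xi$ be flat, and let $\phi\not\equiv0$ be smooth with compact support in $\{z\cdot n>0\}$. The test function $\phi((x-\xi)/\ell)$ gives
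$$
\limsup_{\gamma\to\infty}\ell^2\hat\lambda_1\le\frac{\int\big(\frac12\nabla\phi\cdot A(\xi)\nabla\phi+a(\xi)(z\cdot n)^\alpha\phi^2\big)dz}{\int\phi^2dz}.
$$
Take $\phi$ to be a function of $z\cdot n$ times a slowly varying tangential cutoff. The quotient can then be made arbitrarily close to $e_\alpha h(\xi)$. With Lemma \ref{tail}-ii, this proves the first claim.

Now let $\partial D$ be $C^1$, let $\ell^2\lambda_1\to\Lambda_1$ along a sequence $\gamma_j$, and fix $s>0$. By submultiplicativity, $\sup_xP_x(T>t)\ge e^{-\lambda_1t}$. So there are $x_j\in D$ with
$$
\liminf_{j\to\infty}P_{x_j}(T>s\ell_j^2)\ge e^{-\Lambda_1s}.
$$
By Markov's inequality and \eqref{dom}, $\delta(x_j)/\ell_j$ is bounded. Hence Lemma \ref{blow} applies along a subsequence, with $\xi_j$ a boundary point nearest to $x_j$. With Lemma \ref{oned}, it gives $e^{-\Lambda_1s}\le Ce^{-\Lambda_cs}$, where $C$ does not depend on $s$. Letting $s\to\infty$ shows that $\Lambda_1\ge\Lambda_c$.
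\end{proof}

The last lemma integrates these pointwise limits.

\begin{lemma}\label{integrate}
Let $\mu$ be as in Theorem \ref{th1}. For $r$ in a sequence tending to 0, let $f_r$ be Borel functions on $D$ with $|f_r|\le C(1+\delta/r)^{-N}$, where $N>\kappa$. Suppose that for $\sigma$-almost every $\xi$, one has $f_r(\xi+rz)\to f(\xi,z\cdot n)$ whenever $z\cdot n>0$, except for finitely many values of $z\cdot n$. Then
$$
r^{-\kappa}\int_Df_r\,d\mu\to\int_{\partial D}b(\xi)\int_0^\infty f(\xi,t)t^\beta dt\,d\sigma(\xi).
$$
\end{lemma}

\begin{proof}
A compact subset of $D$ contributes $O(r^{N-\kappa})$. By a partition of unity, it is enough to treat $\chi f_r$, where $\chi$ is continuous and is supported in a small chart in which $D$ is given by $x_d>\psi(x')$, with $\psi$ Lipschitz. Write $\xi=(x',\psi(x'))$ and $x=(x',\psi(x')+rs)$. Then
$$
r^{-\kappa}\int_D\chi f_r\,d\mu=\int\!\!\int_0^\infty(\chi bf_r)(x)\Big(\frac{\delta(x)}r\Big)^\beta ds\,dx'.
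$$
On the support of $\chi$ one has $\delta(x)\asymp rs$, so the integrand is bounded by $Cs^\beta(1+s)^{-N}$. If $\psi$ is differentiable at $x'$, then $\delta(x)/r\to t$, where $t=r^{-1}(x-\xi)\cdot n=s(1+|\nabla\psi|^2)^{-1/2}$. Since $ds\,dx'=dt\,d\sigma$, dominated convergence completes the proof.
\end{proof}

We can now prove the theorem. Lemma \ref{integrate}, applied to $1_{\{\delta<r\}}$, gives $\mu(\delta<r)\le Cr^\kappa$. Applied to $u$, with Lemma \ref{rough} and \eqref{ulim}, it gives
\begin{equation}\label{plim}
\lim_{\gamma\to\infty}\ell^{-\kappa}p=I\int_{\partial D}bq^{-\kappa}d\sigma .
\end{equation}

\begin{proof}[Proof of part i]
Since $\alpha<\kappa$, we have $\int_D\frac1Vd\mu<\infty$. So \eqref{sub} follows from Lemma \ref{finite} and \eqref{plim}.
\end{proof}

\begin{proof}[Proof of part ii]
Apply Lemma \ref{integrate} to $f_r=r^\alpha V^{-1}1_{\{r\le\delta<2r\}}$. Since $\alpha=\kappa$, it gives
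$$
\lim_{r\to0}\int_{\{r\le\delta<2r\}}\frac1Vd\mu=(\log2)\int_{\partial D}\frac ba\,d\sigma .
$$
Summing over dyadic layers, we obtain for each fixed $R>0$
$$
\int_{\{\delta\ge R\ell\}}\frac1Vd\mu\sim\Big(\log\frac1\ell\Big)\int_{\partial D}\frac ba\,d\sigma .
$$
By Lemma \ref{far}, $\gamma Vv_0$ is uniformly close to 1 on $\{\delta\ge R\ell\}$ when $R$ is large. The set $\{\delta<R\ell\}$ contributes at most $C\gamma\ell^2(R\ell)^\kappa=CR^\kappa$ to $\gamma m$. Therefore
$$
\gamma m\sim\nu(\log\gamma)\int_{\partial D}\frac ba\,d\sigma .
$$
With \eqref{plim}, this gives $\theta\asymp\ell^2\log\gamma$, so $M/\theta\to0$. By \eqref{univ}, $\lambda_0\sim p/m$. This is \eqref{crit}, because $\gamma\ell^\kappa=\gamma^{2\nu}$.
\end{proof}

\begin{proof}[Proof of part iii]
Since $\alpha>\kappa$, Lemma \ref{oned} shows that $g$ is finite, continuous and strictly increasing on $[0,e_\alpha)$, with $g(0)=-I$. The stated properties of $G$ follow.

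Consider any sequence $\gamma\to\infty$ along which $\ell^2\lambda_1$ converges, say to $\Lambda_1$. By Lemmas \ref{rough} and \ref{lam1}, $0<\Lambda_1\le\Lambda_c$. Let $0<\Lambda<\Lambda_1$ and $\lambda=\Lambda\ell^{-2}$. For a suitable $\eta$, this $\lambda$ is eventually admissible. By \eqref{dom} and \eqref{ylim}, Lemma \ref{integrate} applies to $\ell^{-2}y_\lambda$, with $N=\alpha$. With \eqref{plim}, it gives
$$
\ell^{-\kappa}\Big(\lambda\int_Dy_\lambda d\mu-p\Big)\to\int_{\partial D}bq^{-\kappa}\Big(\frac\Lambda h\int_0^\infty Y\Big(\frac\Lambda h,t\Big)t^\beta dt-I\Big)d\sigma=G(\Lambda).
$$
By Lemma \ref{eq}, eventually $\ell^2\lambda_0\ge\Lambda$ if $\Lambda<\Lambda_*$, and eventually $\ell^2\lambda_0\le\Lambda$ if $\Lambda>\Lambda_*$. Since also $\lambda_0\le\lambda_1$, we conclude that $\ell^2\lambda_0\to\min(\Lambda_*,\Lambda_1)$. Every sequence $\gamma\to\infty$ has a subsequence of this kind, so \eqref{superLip} holds. If $\partial D$ is $C^1$, then $\Lambda_1=\Lambda_c\ge\Lambda_*$, which gives \eqref{super}.
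\end{proof}

\section{Proof of Theorem \ref{th2}}

For a general $\mu$, the main contribution to $p$ may come from far outside the boundary layer, where \eqref{ulim} gives no information. We will approximate $u$ there with small relative error, by means of barriers of WKB type. Put
$$
S=\Big(\frac\rho{2\nu}\Big)^{2\nu},\qquad\text{so that}\qquad p^*=\int_DU(S/\ell)\,d\mu .
$$
The function $S$ is continuous and positive in $D$. The Agmon metric degenerates at $\partial D$ when $\alpha>0$, so the following lemma needs proof.

\begin{lemma}\label{eik}
Near $\partial D$, the function $S$ is smooth up to the boundary, $S\asymp\delta$, and $S^\alpha\,\nabla S\cdot A\nabla S=V$.
\end{lemma}

\begin{proof}
We use the method of characteristics. Take normal coordinates $(r,z)$ for the Riemannian metric $A^{-1}$, where $r$ is the Riemannian distance to $\partial D$ and $z$ is a local coordinate on $\partial D$. Then $V=\tilde a(r,z)r^\alpha$, with $\tilde a$ smooth and positive, and $\nabla\phi\cdot A\nabla\phi=(\partial_r\phi)^2+|\partial_z\phi|_{r,z}^2$, for a smooth family of Euclidean norms $|\cdot|_{r,z}$. Let
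$$
H(r,z,w)=\big(\tilde a(r,z)-|w|^2_{r,z}\big)^{1/2}.
$$
This is smooth for small $w$, and we extend it smoothly to small negative $r$. We will solve the eikonal equation in the form $\partial_r\phi=r^{\alpha/2}H(r,z,r^{-\alpha/2}\partial_z\phi)$. Writing the momentum as $r^{\alpha/2}w$, the characteristic equations are
\begin{equation}\label{char}
z'=-H_w,\qquad(r^{\alpha/2}w)'=r^{\alpha/2}H_z,\qquad z(0)=\xi,\quad w(0)=0 .
\end{equation}
For the functions $\bar z(s)=z(rs)$ and $\bar w(s)=w(rs)$ on $[0,1]$, they become
$$
\begin{aligned}
\bar z(s)&=\xi-r\int_0^sH_w\big(rs',\bar z(s'),\bar w(s')\big)ds',\\
\bar w(s)&=r\int_0^s\Big(\frac{s'}s\Big)^{\alpha/2}H_z\big(rs',\bar z(s'),\bar w(s')\big)ds'.
\end{aligned}
$$
The right hand side is a smooth map of $(r,\xi,\bar z,\bar w)$, with $\bar z,\bar w$ in $C([0,1])$, and at $r=0$ it does not depend on $(\bar z,\bar w)$. By the implicit function theorem, \eqref{char} has a unique solution for small $r$, and it is smooth in $(r,\xi)$ up to $r=0$. The equations \eqref{char} are invariant under changes of the coordinate $z$, so by uniqueness the local solutions fit together. The map $(r,\xi)\mapsto(r,z(r,\xi))$ is the identity on $r=0$ and has an invertible differential there. Hence it is a diffeomorphism between collars of $\partial D$.

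On such a collar, define $\phi$ to be the Agmon length of the characteristic:
$$
\phi\big(r,z(r,\xi)\big)=\int_0^rs^{\alpha/2}\frac{\tilde a}H\,ds=\int_0^rs^{\alpha/2}(H+w\cdot z')\,ds,
$$
with the integrands evaluated along the characteristic. This equals $r^{1+\alpha/2}$ times a smooth positive function. By \eqref{char}, the quantity
$$
\partial_\xi\big[\phi(r,z(r,\xi))\big]-r^{\alpha/2}w\cdot\partial_\xi z
$$
has zero derivative in $r$, and it tends to 0 as $r\to0$. So $\partial_z\phi=r^{\alpha/2}w$, and then $\partial_r\phi=r^{\alpha/2}H$. Thus $\nabla\phi\cdot A\nabla\phi=V$.

By the definition of $\phi$, we have $\rho\le\phi$. By the eikonal equation, a path from $x$ to $\partial D$ inside the collar has length at least $\phi(x)$. A path to $\partial D$ which leaves the collar has length bounded below by a positive constant. So $\rho=\phi$ on a smaller collar. Since $1+\frac\alpha2=\frac1{2\nu}$, the lemma follows.
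\end{proof}

\begin{lemma}\label{pstar}
Under the assumptions of Theorem \ref{th2}, $p\sim p^*$.
\end{lemma}

\begin{proof}
Choose $\epsilon_0$ so that $\Omega=\{S<\epsilon_0\}$ lies well within the collar of Lemma \ref{eik}. On $\Omega$, the function $\Theta=\nabla S\cdot A\nabla S=V/S^\alpha$ is bounded above and below by positive constants, and $\cL S$ is bounded. Fix $N$ with $N\Theta\ge|\cL S|+1$ on $\Omega$, and let $f_\pm=e^{\pm NS}U(S/\ell)$. Using $U''=2t^\alpha U$ and Lemma \ref{eik}, we find that on $\Omega$
$$
e^{\mp NS}(\cL-\gamma V)f_\pm=\frac1\ell U'(S/\ell)\big(\pm N\Theta+\cL S\big)+U(S/\ell)\Big(\frac{N^2}2\Theta\pm N\cL S\Big).
$$
The function $-U'/U$ is continuous and positive on $[0,\infty)$, and is asymptotic to $\sqrt2\,t^{\alpha/2}$ at infinity. So $-U'\ge cU$. Hence, for large $\gamma$,
$$
(\cL-\gamma V)f_+\le0\le(\cL-\gamma V)f_-\quad\text{in }\Omega .
$$
On $\partial D$ one has $f_\pm=u=1$. On $\{S\ge\epsilon_0\}$, both $u$ and $f_-$ are at most $Ce^{-c\sqrt\gamma}$. This follows from \eqref{b1} and from
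\begin{equation}\label{logU}
\log U(s/\ell)\sim-2\sqrt2\,\nu\,s^{\frac1{2\nu}}\sqrt\gamma,\quad\text{for fixed }s>0.
\end{equation}
Apply It\^o's formula to $f_\pm$, and the strong Markov property to $u$, at the exit time from $\Omega$. We obtain, on all of $D$,
\begin{equation}\label{wkb}
e^{-NS}U(S/\ell)-Ce^{-c\sqrt\gamma}\le u\le e^{NS}U(S/\ell)+Ce^{-c\sqrt\gamma}.
\end{equation}

For each $\epsilon>0$ we have $p^*\ge\mu(S<\frac\epsilon2)\,U(\frac\epsilon{2\ell})$, and $\mu(S<\frac\epsilon2)>0$. By \eqref{logU}, it follows that $U(\epsilon/\ell)=o(p^*)$ for every $\epsilon>0$, and that $e^{-c\sqrt\gamma}=o(p^*)$. Integrating \eqref{wkb} separately over $\{S<\epsilon\}$ and $\{S\ge\epsilon\}$, we see that all limit points of $p/p^*$ lie in $[e^{-N\epsilon},e^{N\epsilon}]$. Now let $\epsilon\to0$.
\end{proof}

Part i of the theorem follows from Lemmas \ref{finite} and \ref{pstar}.

\begin{proof}[Proof of part ii]
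Let $y^*_\lambda$ be the integrand in \eqref{model}. Thus
\begin{equation}\label{ystar}
y_\lambda^*=\frac{(q\delta/\ell)^\alpha}{\gamma V}Y\Big(\frac{\ell^2\lambda}h,\frac{q\delta}\ell\Big)=\ell^2\frac{q^\alpha}aY\Big(\frac{\ell^2\lambda}h,\frac{q\delta}\ell\Big).
\end{equation}
Fix $\epsilon\in(0,1)$. By Lemma \ref{lam1}, for large $\gamma$ all $\lambda$ in the interval $[0,(1-\epsilon)\Lambda_c\ell^{-2}]$ are admissible, with $\eta=\epsilon/2$. We claim that, uniformly over these $\lambda$ and over $x\in D$,
\begin{equation}\label{claim}
|y_\lambda-y_\lambda^*|\le o(1)\big(y_\lambda^*+\ell^2U(S/\ell)\big).
\end{equation}
It suffices to show that every sequence $(\gamma_j,\lambda^{(j)},x_j)$ with $\gamma_j\to\infty$ has a subsequence along which \eqref{claim} holds. So we may assume that $\ell_j^2\lambda^{(j)}\to\Lambda$, that the chosen nearest boundary points converge to some $\xi$, and that $\delta(x_j)/\ell_j\to t\in[0,\infty]$.

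If $t=\infty$, then $\gamma Vy_\lambda\to1$ by Lemma \ref{far}, and $\gamma Vy^*_\lambda\to1$ by Lemma \ref{oned}. If $t<\infty$, then $U(S/\ell)$ is bounded below along the sequence. In this case $\ell^{-2}y_\lambda$ and $\ell^{-2}y^*_\lambda$ have the same limit, by \eqref{ylim}, \eqref{ystar} and the relation $a=hq^\alpha$ at $\xi$. This proves \eqref{claim}.

Let $N(\lambda)=\lambda\int_Dy_\lambda d\mu$ and $N^*(\lambda)=\lambda\int_Dy^*_\lambda d\mu$. Since $\ell^2\lambda\le\Lambda_c$, \eqref{claim} gives
\begin{equation}\label{NN}
|N(\lambda)-N^*(\lambda)|\le o(1)\big(N^*(\lambda)+p^*\big),\quad\text{for }0\le\lambda\le(1-\epsilon)\Lambda_c\ell^{-2}.
\end{equation}
Note that $N^*(\lambda)/\lambda$ is nondecreasing and that $\lambda^*>0$.

For $\lambda=(1-\epsilon)\lambda^*$, the definition of $\lambda^*$ gives $N^*(\lambda)\le(1-\epsilon)p^*$. By \eqref{NN} and Lemma \ref{pstar}, $N(\lambda)<p$ for large $\gamma$. So $\lambda_0\ge(1-\epsilon)\lambda^*$ by Lemma \ref{eq}.

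Now let $\lambda=(1+\epsilon)\lambda^*$. If $\lambda\le(1-\epsilon)\Lambda_c\ell^{-2}$, then $N^*(\lambda)\ge(1+\epsilon)p^*$. So for large $\gamma$ we have $N(\lambda)>p$, and $\lambda_0\le(1+\epsilon)\lambda^*$. Otherwise, by Lemma \ref{lam1},
$$
\lambda_0\le\lambda_1=(1+o(1))\Lambda_c\ell^{-2}\le(1+o(1))\frac{1+\epsilon}{1-\epsilon}\lambda^*.
$$
Since $\epsilon$ is arbitrary, $\lambda_0\sim\lambda^*$.
\end{proof}

\section{Proof of Proposition \ref{cond} and Open Problems}

Since $\alpha>\kappa$, \eqref{Ybounds} gives
\begin{equation}\label{gb}
\frac{c\Lambda}{e_\alpha-\Lambda}-I\le g(\Lambda)\le\frac{C\Lambda}{e_\alpha-\Lambda}-I,\qquad0\le\Lambda<e_\alpha .
\end{equation}
In particular, we may fix $N>1$ such that $g(e_\alpha N^{-2\nu})<0$.

\begin{proof}[Proof of part i]
Let $h$ attain its minimum on $\partial D$ at $\xi_0$. Since $h$ is smooth, $h(\xi)-h(\xi_0)\le C|\xi-\xi_0|^2$. By \eqref{gb},
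$$
G(\Lambda)\ge c\Lambda\int_{\partial D}\frac{d\sigma(\xi)}{\Lambda_c-\Lambda+|\xi-\xi_0|^2}-C.
$$
As $\partial D$ has dimension at most 2, the right hand side tends to $\infty$ as $\Lambda\uparrow\Lambda_c$. So $G$ has a zero in $(0,\Lambda_c)$.
\end{proof}

\begin{proof}[Proof of part ii]
Let $\chi$ be smooth on $[0,\infty)$, with $\chi(0)=0$, $\frac12\min(s,1)\le\chi(s)\le1$, and $\chi=1$ on $[1,\infty)$. Fix $\xi_0\in\partial D$, and for small $r$ let
$$
a(x)=1+(N-1)\chi\big(|x-\xi_0|^2/r^2\big).
$$
Then $h=a^{2\nu}$ and $\Lambda_c=e_\alpha$. By \eqref{gb}, $g(\Lambda/h)\le C/(a-1)$ for all $\Lambda<\Lambda_c$. Therefore, for all such $\Lambda$,
$$
G(\Lambda)\le C\int_{\partial D\cap B(\xi_0,r)}\frac{r^2\,d\sigma}{|\xi-\xi_0|^2}+N^{-\kappa\nu}g(e_\alpha N^{-2\nu})\int_{\partial D\setminus B(\xi_0,r)}b\,d\sigma .
$$
Since $d\ge4$, the first term is $O(r^{d-1})$. The second tends to a negative number as $r\to0$. So for small $r$, $G<0$ on $[0,\Lambda_c)$.
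\end{proof}

\begin{proof}[Proof of part iii]
Choose $w>0$ with $\varphi'(w)<0$. Integration by parts gives
$$
\int_0^w\Big(\frac12(\varphi')^2+t^\alpha\varphi^2\Big)dt=e_\alpha\int_0^w\varphi^2dt+\frac12\varphi(w)\varphi'(w)<e_\alpha\int_0^w\varphi^2dt.
$$
Consider a planar strip of width $2w$, with $\delta$ the distance to its boundary. Cutting off and smoothing $\varphi(\delta)$ produces a test function, compactly supported in the strip, whose Rayleigh quotient for $-\frac12\Delta+\delta^\alpha$ is less than $e_\alpha$. Suitably placed sectors converge locally to the strip as their angle tends to 0. So a sector of small angle also carries such a test function.

Let $D$ be a triangle with this angle at one vertex. Let $a\ge1$ be continuous, with $a=1$ near that vertex and $a=N$ on the opposite side. Let $b$ vanish on the other two sides. Rescaling the test function by $\ell$ about the vertex gives $\limsup\ell^2\lambda_1<e_\alpha=\Lambda_c$. By the choice of $N$, $G<0$ on $[0,\Lambda_c)$, so $\Lambda_*=\Lambda_c$. Since $\lambda_0\le\lambda_1$, \eqref{super} fails.
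\end{proof}

We close with three cases in which our results stop short of an explicit constant.

The first is \eqref{superLip}. There the non-local problem is reduced to the local eigenvalue $\lambda_1(\gamma)$, which is sensitive to corners, as the last proof shows. We have evaluated its asymptotics only for $C^1$ boundaries.

The second is the case of compactly supported $\mu$. Lemma \ref{finite} still gives $\lambda_0\sim\gamma p/\int_D\frac1Vd\mu$. However, $p$ is then exponentially small, and Lemma \ref{pstar} does not apply.

The third is the case in which the order of vanishing of $V$ varies along $\partial D$. Theorem \ref{th3} still applies, and for $F=0$ it determines $\lambda_0$ up to constant factors in terms of $p$, $m$ and $\lambda_1$. It would be interesting to find the exact asymptotics.

\end{document}
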